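\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{con}[theo]{Condition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ex}[theo]{Example}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\it #1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{S^{\rm dr}}
\newcommand{\re}{\operatorname{Re}}

\title{Efficient estimation for arbitrary ergodic scalar diffusions at high and low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood function of a discretely observed scalar diffusion is shown to be regular with no assumption on the process other than positive recurrence. All derivatives of the log transition density under bounded perturbations of the log scale and log speed measures have moments of all orders. The bounds depend neither on the diffusion nor on the sampling interval. The score operator is bounded from $L^q$ to $L^r$ for $r<q$, again with universal constants, and this fails for $q=r=2$. Local asymptotic normality follows, jointly for drift and volatility parameters and at both high and low frequency, as soon as the coefficients are differentiable in mean with respect to the parameter. No smoothness in the state variable, growth bound, uniform ellipticity or mixing rate is needed. An efficient estimator is constructed, and Godambe--Heyde optimal martingale estimating functions are shown to be efficient at high frequency in the same generality. Singular models with non-standard rates are covered too.
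\end{abstract}

\section{Introduction}

An estimator for a diffusion model can be called efficient only after a lower bound has been established for that model. For discrete observations this requires control of a transition density that is rarely explicit. The available general results obtain such control from global assumptions on the coefficients. These exclude many models in everyday use, among them the square root process, the interest rate model of Chan et al.\ (1992), and threshold models. In this paper we show that for scalar diffusions the global assumptions can be dropped.

We consider the stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(X_t;\theta)\,dt+\sigma(X_t;\beta)\,dW_t,\qquad \theta=(\alpha,\beta)\in\Theta\subseteq\R^d,
\end{equation}
and, more generally, diffusions given by a scale function and a speed measure. The process is observed at the times $i\Delta_n$, $i=0,\dots,n$, where $n\Delta_n\to\infty$. The interval $\Delta_n$ may be fixed, or it may tend to zero at any rate.

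For smooth, uniformly elliptic coefficients, Gobet (2002) proved local asymptotic normality (LAN) at high frequency. The rates are $\sqrt{n\Delta_n}$ for $\alpha$ and $\sqrt n$ for $\beta$, and the information matrix is
\begin{equation}\label{I0}
\cI_0=\operatorname{diag}\Big(\int\frac{\partial_\alpha b\,\partial_\alpha b^T}{v}\,dm,\ \frac12\int\partial_\beta\log v\,(\partial_\beta\log v)^T\,dm\Big).
\end{equation}
Here $v=\sigma^2$, and $m$ is the invariant law. See also Dacunha-Castelle and Florens-Zmirou (1986) and Kessler (1997). S\o rensen (2024), following Jacobsen (2002), gave conditions under which approximate martingale estimating functions attain (\ref{I0}). He showed that the optimal estimating functions of Godambe and Heyde (1987) satisfy them. He assumes globally Lipschitz, four times differentiable coefficients and moments of all orders, and takes the lower bound from Gobet.

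Outside this class, progress has been made one model at a time. Ben Alaya, Kebaier and Tran (2020) described the non-Lipschitz case as open, and treated the drift of the square root process under a restriction on the parameters. Ning (2026) weakened the restriction to the strict Feller condition. Ning and Shimizu (2026) treated the drift in the model of Chan et al. In both of these recent papers the volatility is known, so that LAN can be inherited from the continuous record as in Le Cam and Yang (1988). This is impossible for volatility parameters, for which the path measures are singular. Nguyen (2026) includes volatility parameters and multivariate processes, but needs a smooth volatility that is bounded away from zero and is either bounded or comparable to $1+|x|$. For other special cases, see Wang (2019) on the drift of a reflected diffusion at fixed frequency, and Lejay and Mazzonetto (2024) on skew Brownian motion.

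Our main result, Theorem \ref{main}, says that the moment conditions of classical likelihood theory hold for \emph{every} positive recurrent scalar diffusion at \emph{every} sampling interval, with universal constants. The diffusion may have heavy tails, accessible boundaries, skew or sticky points, or a fractal speed measure. For the model (\ref{sde}), what is left to check is the following condition, in which the subscript 0 means evaluation at $\theta_0$.

\begin{con}\label{con}
For every $\theta_0\in\Theta$, with $m$ the invariant law under $\theta_0$:
\begin{itemize}
\item[(1)] $\gamma_\theta=\sigma_0\{b(\cdot;\theta)/v(\cdot;\beta)-b_0/v_0\}$ is differentiable at $\theta_0$ as a map into $L^2(m)$;
\item[(2)] for some $q>2$, $\{v_0/v(\cdot;\beta)\}^{1/q}$ is differentiable at $\beta_0$ as a map into $L^q(m)$.
\end{itemize}
\end{con}

This is the counterpart for diffusions of Le Cam's differentiability in quadratic mean. We show that it implies LAN at both high and low frequency, the bound (\ref{I0}), and the efficiency of Godambe--Heyde optimal estimating functions. In identifiable models with non-singular information, it also yields an efficient estimator. The arguments are one-dimensional, and nothing is claimed for multivariate diffusions.

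The proof uses neither Malliavin calculus nor Gaussian bounds. When the sampling interval is exponentially distributed, the likelihood is a Green function, and the required estimates are elementary. We transfer them to a fixed interval by analytic continuation. Some of the tools are classical. The Green function is written in the form of Davies and Harrell (1987). Hardy's inequality has long been used to bound Green operators of Sturm--Liouville equations, for instance by Chernyavskaya and Shuster (2002). Interpolation between a sharp bound and a crude holomorphic one is in the spirit of Stein (1970).

Section 2 gives the setting and some examples. Section 3 contains the universal bounds, and Section 4 their statistical consequences. The proofs are collected in Section 5.

\section{Model, conditions and notation}

By a \emph{diffusion} we mean a positive recurrent regular diffusion on an interval $\cX\subseteq[-\infty,\infty]$, in the sense of It\^o and McKean (1965). It is specified by a continuous, strictly increasing scale function $s$ and a finite speed measure $m$ that charges every open subinterval. An endpoint belongs to $\cX$, and is then reflecting, exactly when $s$ is bounded near it. The generator is $\frac{d}{dm}\frac{d}{ds}$. Since $(cs,m/c)$ defines the same process, we take $m(\cX)=1$ unless otherwise stated.

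The transition operator $P_t$ has a positive, continuous, symmetric density $p_t(x,y)$ with respect to $m$. We put $Q_t(dx,dy)=p_t(x,y)m(dx)m(dy)$. The symbols $\Prob$ and $\E$ refer to the stationary process, and $\Prob_x$ and $\E_x$ to the process started at $x$. Double integrals without a stated measure are with respect to $m\otimes m$. The Hellinger distance is given by $H^2(Q,Q')=\int(\sqrt{dQ}-\sqrt{dQ'})^2$.

For bounded Borel functions $h$ and $k$, let $p^{h,k}_t$ be the transition density of the diffusion with speed measure $e^hdm$ and scale measure $e^kds$, taken with respect to $e^hdm$. The likelihood ratio of one transition and the corresponding \emph{score} are
\[
Z_t(h,k)(x,y)=\frac{p_t^{h,k}(x,y)e^{h(y)}}{p_t(x,y)},\qquad S_t(h,k)=\partial_uZ_t(uh,uk)\big|_{u=0}.
\]
Perturbations of the scale are measured by means of crossing probabilities. With $\tau_\lambda$ an independent exponential time of rate $\lambda$, we put
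\[
\kappa_\lambda(z)=\Prob(X_0<z\le X_{\tau_\lambda}),\qquad w_t(dz)=t^{-1}\kappa_{1/t}(z)^2\,ds(z).
\]

For the model (\ref{sde}) the following is assumed throughout. The set $\Theta$ is open. For each $\theta$, the Borel functions $b$, $\sigma>0$ and $1/\sigma$ are locally bounded on a fixed open interval $J$. With $\partial_xs=\exp(-2\int b/v)$, the speed measure $2\,dx/(v\,\partial_xs)$ is finite. The process is the diffusion with this scale and speed. The derivatives in Condition \ref{con} are denoted by $\dot\gamma$ and $-q^{-1}\partial_\beta\log v$, and the $\alpha$-part of $\dot\gamma$ by $\partial_\alpha b/\sigma$. We put $\dot h=(0,-\partial_\beta\log v)$.

In all statistical statements, the law of $X_0$ under the true value $\theta_0$ is a fixed law that is absolutely continuous with respect to $m$. The log-likelihood conditional on $X_0$ is denoted by $\ell_n(\theta)$.

\subsection{Examples}

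Condition \ref{con} is usually checked by dominated convergence. In the first three examples, $b=\alpha_1-\alpha_2x$ with $\alpha_1,\alpha_2>0$.

For the \emph{square root process}, $v=\beta x$. The ratio in (2) is constant in $x$, and $\gamma_\theta$ is a linear combination of $x^{-1/2}$ and $x^{1/2}$. So the condition holds for all three parameters when $2\alpha_1>\beta$. This is exactly the range in which (\ref{I0}) is finite.

In the \emph{model of Chan et al.}, $v=\beta_1x^{2\beta_2}$ with $\beta_1>0$ and $\beta_2>1/2$. Near $\theta_0$, the derivatives in (1) and (2) are bounded by multiples of $(1+x)x^{-\beta_2}(x^\eps+x^{-\eps})$ and $x^\eps+x^{-\eps}$, respectively. The invariant density vanishes faster than any power at zero. At infinity it does so too if $\beta_2<1$, and it is $O(x^{-2\beta_2})$ otherwise. Hence the condition holds for all four parameters, including the elasticity $\beta_2$.

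For the heavy-tailed \emph{Pearson diffusion} with $v=\beta_1+\beta_2x^2$ and $\beta_1,\beta_2>0$ (Forman and S\o rensen, 2008), both derivatives are bounded. The condition also holds for \emph{threshold models} with known thresholds, piecewise constant volatility, and a piecewise affine drift with negative slope in the two outer regimes.

\section{Regularity of the likelihood function}

The constants in the next theorem depend only on their subscripts.

\begin{theo}\label{main}
For every diffusion and every $t>0$, the ratio $Z_t(h,k)(x,y)$ is real analytic in $(h,k)$ with respect to the supremum norm. Moreover, the following holds for all bounded $h$ and $k$.
\begin{itemize}
\item[(1)] For all $j\ge1$ and $1\le r<\infty$,
\begin{equation}\label{cramer}
\big\|\partial_u^jZ_t(uh,uk)|_{u=0}\big\|_{L^r(Q_t)}\le C_{j,r}\,(\|h\|_\infty+\|k\|_\infty)^j .
\end{equation}
The same is true with $Z_t$ replaced by $\log Z_t$ or $\sqrt{Z_t}$.
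\item[(2)] For all $1\le r<q<\infty$,
\begin{equation}\label{LqLr}
\|S_t(h,k)\|_{L^r(Q_t)}\le C_{q,r}\big(\|h\|_{L^q(m)}+\|k\|_{L^q(w_t)}\big).
\end{equation}
\end{itemize}
\end{theo}

A perturbed diffusion is again a diffusion, so the bounds hold at every point of a parametric family. Mixed derivatives are covered by polarization. We use (\ref{LqLr}) to define $S_t(h,0)$ for $h\in L^q(m)$ by continuity. Integration of (\ref{LqLr}) gives a bound for arbitrary time changes.

\begin{cor}\label{hell}
Let $q>2$. Let $Q_t$ and $Q_t'$ belong to diffusions with the same scale and with finite speed measures $m$ and $m'=\rho m$, where $\rho>0$. The speed measures need not be normalized. Then
\[
H(Q_t,Q'_t)\le C_q\,\{m(\cX)+m'(\cX)\}^{1/2-1/q}\,\|\rho^{1/q}-1\|_{L^q(m)} .
\]
\end{cor}

In view of (\ref{I0}) one might hope to take $q=2$. This is not possible.

\begin{prop}\label{sharp}
There is no constant for which (\ref{LqLr}) holds for all diffusions with $q=r=2$, even when $k=0$.
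\end{prop}

The obstruction is a sticky point at the top of a steep potential barrier. The process is seldom observed at that point, but the time it spends there can be inferred from observations on the two slopes.

\section{Optimal rates and efficient estimators}

We first consider the model (\ref{sde}) under $\theta_0$. For $\gamma\in L^2(m)$ let
\[
\Sd_\Delta(\gamma)(X_0,X_\Delta)=\E\Big(\int_0^\Delta\gamma(X_t)\,dW_t\,\Big|\,X_0,X_\Delta\Big).
\]
The score of one transition, the normalizing matrices and the normalized information are
\begin{gather*}
\dot\ell_\Delta=\Sd_\Delta(\dot\gamma)+S_\Delta(\dot h,0),\qquad
B_\Delta=\operatorname{diag}(\sqrt\Delta\,{\rm Id}_\alpha,{\rm Id}_\beta),\qquad A_n=\sqrt n\,B_{\Delta_n},\\
\cI_\Delta=B_\Delta^{-1}\E(\dot\ell_\Delta\dot\ell_\Delta^T)B_\Delta^{-1}.
\end{gather*}
We also put $\zeta_n=A_n^{-1}\sum_{i=1}^n\dot\ell_{\Delta_n}(X_{(i-1)\Delta_n},X_{i\Delta_n})$.

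\begin{theo}\label{lan}
Assume Condition \ref{con}, and let $\Delta_n$ be any bounded sequence with $n\Delta_n\to\infty$. Then $\cI_{\Delta_n}$ is bounded, and for every bounded sequence $u_n$,
\begin{equation}\label{lanexp}
\ell_n(\theta_0+A_n^{-1}u_n)-\ell_n(\theta_0)=u_n^T\zeta_n-\tfrac12u_n^T\cI_{\Delta_n}u_n+o_P(1).
\end{equation}
Along any subsequence on which $\cI_{\Delta_n}\to\cI$, the vector $\zeta_n$ converges in distribution to $N_d(0,\cI)$. Finally, $\cI_\Delta\to\cI_0$ as $\Delta\to0$, with $\cI_0$ given by (\ref{I0}).
\end{theo}

The resulting bound is attained by a version of the maximum likelihood estimator, constructed by Le Cam's method (Le Cam and Yang, 2000, Chapter 6). Let $K\subset\Theta$ be compact with $\theta_0\in{\rm int}\,K$, and let $\tilde\theta_n$ maximize $\ell_n$ over $K\cap A_n^{-1}\mathbb Z^d$. Take the quadratic polynomial that agrees with $\ell_n$ at the points $\tilde\theta_n+A_n^{-1}j$, where $j\in\{0,1,2\}^d$ and $j_1+\dots+j_d\le2$. Let $\hat\theta_n$ be its maximizer if it is strictly concave, and $\tilde\theta_n$ otherwise.

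\begin{theo}\label{est}
In addition to the assumptions of Theorem \ref{lan}, suppose that different parameter values give different diffusions, and that the smallest eigenvalue of $\cI_{\Delta_n}$ has a positive lower limit. Then
\[
A_n(\hat\theta_n-\theta_0)=\cI_{\Delta_n}^{-1}\zeta_n+o_P(1).
\]
Thus $\hat\theta_n$ is regular and efficient in the sense of the convolution theorem. In particular, if $\Delta_n\to0$ and $\cI_0$ is invertible, then $A_n(\hat\theta_n-\theta_0)$ converges in distribution to $N_d(0,\cI_0^{-1})$.
\end{theo}

Next let $f=(f_1,\dots,f_N)^T$. At $\theta_0$, the Godambe--Heyde optimal martingale estimating function based on $f$ has the terms $g^*_\Delta(x,y)=A^*(x)\{f(y)-P_\Delta f(x)\}$, where
\[
A^*(x)\operatorname{Cov}_x\{f(X_\Delta)\}=\E_x\{\dot\ell_\Delta(x,X_\Delta)f(X_\Delta)^T\}.
\]
The right-hand side is the usual sensitivity $\partial_\theta P_\Delta f^T$, written in terms of the score. The next theorem extends the efficiency result of S\o rensen (2024) to our setting. It concerns the estimating function itself; we do not study its roots.

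\begin{theo}\label{gh}
Assume Condition \ref{con}. Suppose that $f_j\in C^2(J)\cap L^{r}(m)$ for some $r>2$, and that the $N\times2$ matrix $(\partial_xf,\partial_x^2f)$ has rank 2 almost everywhere. Then
\[
\E\,|B_\Delta^{-1}(g^*_\Delta-\dot\ell_\Delta)|^2\to0\qquad\text{as }\Delta\to0 .
\]
Hence the normalized Godambe information tends to $\cI_0$. If $\Delta_n\to0$, the estimating function normalized by $A_n^{-1}$ equals $\zeta_n+o_P(1)$.
\end{theo}

Finally we turn to general diffusions, for which many other rates occur. These rates need not be known in advance. Let the speed and scale measures be $e^{h_\theta}dm$ and $e^{k_\theta}ds$, where $\theta\mapsto(h_\theta,k_\theta)$ is infinitely differentiable in the supremum norm and vanishes at $\theta_0$. Let $I_n(\theta)$ be the stationary Fisher information in one transition of length $\Delta_n$, and let $\lambda_n$ be the smallest eigenvalue of $I_n(\theta_0)$.

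\begin{theo}\label{gen}
Suppose that $n\Delta_n\to\infty$, and that $\cX$ is compact or $\liminf\lambda_n>0$. Suppose also that, for some $0<\eps'<\eps$, all large $n$ and all $\theta$ in a neighbourhood of $\theta_0$,
\begin{equation}\label{comp}
n\lambda_n\ge n^\eps,\qquad I_n(\theta)\le n^{\eps'}I_n(\theta_0).
\end{equation}
Put $\varphi_n=\{nI_n(\theta_0)\}^{-1/2}$ and $\zeta_n=\varphi_n\partial_\theta\ell_n(\theta_0)$. Then $\zeta_n$ converges in distribution to $N_d(0,{\rm Id})$, and
\[
\ell_n(\theta_0+\varphi_nu)-\ell_n(\theta_0)=u^T\zeta_n-\tfrac12|u|^2+o_P(1)
\]
uniformly for $u$ in compact sets. With probability tending to one, $\ell_n$ has a local maximizer $\hat\theta_n$, and $\varphi_n^{-1}(\hat\theta_n-\theta_0)=\zeta_n+o_P(1)$. Condition (\ref{comp}) holds automatically if $\lambda_n\ge n^{-c}$ for some $c<1/2$.
\end{theo}

The exponent $1/2$ cannot be improved. Take Brownian motion reflected in $[0,1]$ with drift $\theta$ and variance $1+\theta^2$, and let $\theta_0=0$ and $\Delta_n=n^{-1/2}$. Apply Theorem \ref{lan} with the drift and the variance as separate parameters. It shows that $\lambda_n\sim n^{-1/2}$, and that the limiting log-likelihood ratio is a polynomial of degree four in $u$.

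\begin{ex}\label{rough}
{\em Let $U:[0,1]\to\R^d$ be any bounded Borel function such that no non-trivial combination $e^TU$ is almost everywhere constant. Take the speed density $e^{\theta^TU}$ and the scale density $e^{-\theta^TU}$. This is reflected Brownian motion with the distributional drift $\theta^T\partial_xU$, and a jump of $U$ is a skew point. Define
\[
\mathcal K_\Delta(f)=\inf_{f_1}\int_0^1\{(f-f_1)^2+\Delta(\partial_xf_1)^2\}\,dx .
\]
We show in Section 5 that for unit vectors $e$, $\Delta_n\le1$ and every $\delta\in(0,1)$,
\begin{equation}\label{Kbound}
c\,\mathcal K_{\Delta_n}(e^TU)\le e^TI_n(\theta)e\le C_\delta\,\mathcal K_{\Delta_n}(e^TU)^{1-\delta},
\end{equation}
locally uniformly in $\theta$. Since $\mathcal K_\Delta\ge\Delta\mathcal K_1$, Theorem \ref{gen} applies whenever $n\Delta_n$ grows at least like a positive power of $n$. Each direction has its own rate. The quantity $\mathcal K_\Delta$ is of order $\Delta$ for a smooth potential and of order $\sqrt\Delta$ for a jump, and rough potentials give other orders.}\qed
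\end{ex}

\section{Proofs and lemmas}

We write $f'=df/ds$ and $\cE(f)=\int|f'|^2ds$. Let $\mathcal V$ be the space of $f\in L^2(m)$ that are absolutely continuous with respect to $s$ and satisfy $\cE(f)<\infty$. Put $G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ and $g_\lambda(x)=G_\lambda(x,x)$. The following facts, for $\lambda>0$, are standard; see It\^o and McKean (1965, Chapter 4) and Chen and Fukushima (2012, Section 2.2.3).
\begin{itemize}
\item[(F1)] $(\cE,\mathcal V)$ is the Dirichlet form of $X$, and $G_\lambda$ is the reproducing kernel of $\mathcal V$ for the squared norm $\cE_\lambda(f)=\cE(f)+\lambda\int|f|^2dm$.
\item[(F2)] $G_\lambda(x,y)=\psi(x)\phi(y)$ for $x\le y$, where $\psi>0$ increases, $\phi>0$ decreases, and $\psi'\phi-\psi\phi'=1$. Moreover, $P_t\psi\le e^{\lambda t}\psi$ and $P_t\phi\le e^{\lambda t}\phi$.
\item[(F3)] The kernel $p_t-1$ is positive semi-definite, and $t\mapsto p_t(x,x)$ is completely monotone with limit 1. If $T_y$ is the hitting time of $y$, then $p_t(x,y)=\E_x\{p_{t-T_y}(y,y);T_y<t\}$.
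\end{itemize}
Define the symmetric function $R_\lambda$ by
\[
R_\lambda(x,y)=\log\frac{g_\lambda(x)g_\lambda(y)}{G_\lambda(x,y)^2}=\log\frac{\psi(y)\phi(x)}{\psi(x)\phi(y)}=\int_x^y\frac{ds}{g_\lambda},\qquad x\le y.
\]
For $\chi\in\{\psi,\phi\}$, the Cauchy--Schwarz inequality and (F2) show that the kernel $p_t(x,y)\{\chi(y)/\chi(x)\}^{1/2}$ has operator norm at most $e^{\lambda t/2}$ on $L^2(m)$. The kernel $p_te^{R_\lambda/4}$ is at most half the sum of these two kernels and their transposes. Hence
\begin{equation}\label{Rbound}
\|p_te^{R_\lambda/4}\|_{\rm op}\le2e^{\lambda t/2},\qquad \E\exp\{R_\lambda(X_0,X_{\tau_\lambda})/4\}\le4 .
\end{equation}

Three lemmas are needed for Theorem \ref{main}. Until the end of its proof, no constant depends on the diffusion.

\begin{lem}\label{holo}
The Green function $G^{h,k}_\lambda(x,y)$ and the density $p_t^{h,k}(x,y)$ extend holomorphically to complex $h,k$ with $\|h\|_\infty,\|k\|_\infty<1/4$, and to $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$. The extensions satisfy
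\[
\iint|G^{h,k}_\lambda|\le C/|\lambda|,\qquad\iint|p_t^{h,k}|\le C .
\]
\end{lem}

\pf{Proof} Consider the symmetric bilinear form
\[
a(f_1,f_2)=\int e^{-k}f_1'f_2'\,ds+\lambda\int e^hf_1f_2\,dm .
\]
Since $3\pi/8+1/4<\pi/2$, we have $\re\{e^{-i(\arg\lambda)/2}a(f,\bar f)\}\ge c\,\cE_{|\lambda|}(f)$. By the Lax--Milgram lemma there is a unique $G(\cdot,y)\in\mathcal V$ with $a(G(\cdot,y),f)=f(y)$ for all $f\in\mathcal V$. The kernel $G=G^{h,k}_\lambda$ is symmetric and holomorphic in $(\lambda,h,k)$, and
\begin{equation}\label{LM}
G(z,z)\ne0,\qquad|G(x,y)|^2\le Cg_{|\lambda|}(x)g_{|\lambda|}(y),\qquad\|G\|_{\rm op}\le C/|\lambda| .
\end{equation}

We show that $G$ factorizes. For $z\le y$, the function $f=G(\cdot,y)G(z,z)-G(\cdot,z)G(z,y)$ vanishes at $z$. Thus $f_-=f1_{\{\cdot\le z\}}$ belongs to $\mathcal V$, and $a(f_-,\bar f_-)=a(f,\bar f_-)=0$. Hence $f_-=0$, that is,
\[
G(x,y)G(z,z)=G(x,z)G(z,y),\qquad x\le z\le y.
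\]
The kernel has no zeros. Otherwise, let $x$ be the largest zero of $G(\cdot,y)$ below $y$, and take $z$ slightly above $x$; the identity then fails. Fix $x_0$. By the identity, $\psi_*(x)=G(x,y)/G(x_0,y)$ does not depend on $y\ge x\vee x_0$. With $\phi_*(y)=G(y,y)/\psi_*(y)$ we obtain $G(x,y)=\psi_*(x)\phi_*(y)$ for $x\le y$.

Compose $\psi_*$ and $\phi_*$ with the quantile function of $m$, so that they become functions on $(0,1)$ with Lebesgue measure. The restriction of $G$ to $(0,u)\times(u,1)$ has rank one. Therefore
\[
M:=\sup_u\|\psi_*\|_{L^2(0,u)}\|\phi_*\|_{L^2(u,1)}\le\|G\|_{\rm op}.
\]
Muckenhoupt's (1972) form of Hardy's inequality states that the kernel $|\psi_*(u)||\phi_*(u')|1_{\{u<u'\}}$ has operator norm at most $2M$ on $L^2(0,1)$. So $|G|$ has operator norm at most $4\|G\|_{\rm op}$, which gives the first bound.

Let $\mathcal C$ be the contour formed by the two rays $1+re^{\pm3\pi i/4}$, $r\ge0$. For real $h,k$,
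\begin{equation}\label{contour}
p_t^{h,k}=\frac1{2\pi it}\int_{\mathcal C}e^\lambda G^{h,k}_{\lambda/t}\,d\lambda .
\end{equation}
By (\ref{LM}) the integral converges both pointwise and in operator norm, also for complex $h,k$. It defines the extension and gives the second bound.\qed

\begin{lem}\label{time}
For every $\eps>0$ there are $\eta>0$ and $C$ such that $Q_t(A)\le C\,Q_1(A)^{1-\eps}$ for all Borel sets $A\subseteq\cX^2$ and all $|t-1|\le\eta$.
\end{lem}

\pf{Proof} We may assume that $\eps<1$ and $a:=Q_1(A)>0$. Fix an integer $N\ge4/\eps$, and put $\delta=1/(N+2)$ and $u=a^{-\eps}$. Let $G,g,R$ correspond to $\lambda=1/\delta$, and define
\[
B=\{z:\ \delta\,p_\delta(z,z)<g(z)/u\}.
\]
For $x,y\in B$, (F3) gives $p_\delta(x,y)\le(u\delta)^{-1}G(x,y)e^{R(x,y)/2}$. Separating the cases $e^R\le u$ and $e^R>u$, we find that on $B\times B$
\[
p_\delta\le u^{-1/2}\delta^{-1}G+u^{-1/4}p_\delta e^{R/4}.
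\]
By (\ref{Rbound}), $\|1_BP_\delta1_B\|_{\rm op}\le Cu^{-1/4}$. Therefore
\begin{equation}\label{stay}
\Prob(X_{j\delta}\in B\text{ for }j=0,\dots,N)\le(Cu^{-1/4})^N\le C^Na .
\end{equation}

Now let $z\notin B$ and $\pi(t)=p_t(z,z)$. Then $\int_0^\delta\pi\le e\,g(z)\le eu\delta\,\pi(\delta)$. It follows that $\int_{(t-\delta)_+}^t\pi\le eu\delta\,\pi(t)$ for all $t>0$. For $t\le\delta$ this is because $\pi$ decreases, and for $t>\delta$ because $\pi$ is log-convex. The first passage formula in (F3) then gives
\begin{equation}\label{harnack}
\int_{t-\delta}^tp_{t'}(z,y)\,dt'\le eu\delta\,p_t(z,y)\qquad\text{for all }y\text{ and all }t\ge\delta .
\end{equation}
Decompose according to the first $j\le N$ with $X_{j\delta}\notin B$, and apply the Markov property and (\ref{harnack}) with $t=1-j\delta$. Together with (\ref{stay}) this yields
\[
\int_{1-\delta}^1Q_t(A)\,dt\le eua+C^Na\le Ca^{1-\eps}.
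\]

Since $p_t=p_1^{0,-\log t}$ and $\delta\le1/5$, Lemma \ref{holo} shows that $\Psi(w)=\int_{1-\delta}^wQ_t(A)\,dt$ extends holomorphically to the disc $|w-1|\le\delta$, with $|\Psi|\le C$. On the radius $[1-\delta,1]$ we have $|\Psi|\le Ca^{1-\eps}$. In the disc slit along this radius, the harmonic measure of the slit tends to one as $w\to1$. So it exceeds $1-\eps$ for $|w-1|\le2\eta$, where $\eta$ depends only on $\eps$. The two-constants theorem gives $|\Psi|\le Ca^{(1-\eps)^2}$ there. Cauchy's estimate gives the same bound for $\Psi'(t)=Q_t(A)$ when $|t-1|\le\eta$. As $\eps$ is arbitrary, the lemma follows.\qed

\begin{lem}\label{laplace}
Let $F$ be holomorphic, with $|F|\le1$, on the sector $\{1+z:|\arg z|\le3\pi/4\}$. Suppose that $|F(\lambda)|\le a(|\lambda|/\re\lambda)^2$ for $\re\lambda\ge1$. Then $|\int_{\mathcal C}e^\lambda F(\lambda)\,d\lambda|\le C_\eps a^{1-\eps}$ for every $\eps\in(0,1)$.
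\end{lem}

\pf{Proof} We may assume that $a\le1$. On the rays $\arg z=\pm(\pi/2-\eta)$ we have $|F(1+z)|\le a/\sin^2\eta$. Apply the three lines theorem in the variable $\log z$, between these rays and the rays $\arg z=\pm3\pi/4$. It gives $|F(1+z)|\le C_\eta a^{1-2\eta/(\pi/4+\eta)}$ on $\arg z=\pm(\pi/2+\eta)$. Move the contour to these last rays, on which $e^\lambda$ is integrable, and take $\eta$ small.\qed

\pf{Proof of Theorem \ref{main}} Analyticity follows from Lemma \ref{holo}, applied to each perturbed diffusion. Replacing $s$ by $s/t$, we may assume that $t=1$. Except in Step 4, let $|h|,|k|\le1$. Write $S=S_1(h,k)$.

\emph{Step 1: the derivative of the resolvent.} Let $D_\lambda$ and $\dot P_t$ be the derivatives at $u=0$ of the kernels $G_\lambda^{uh,uk}(x,y)e^{uh(y)}$ and $p_t^{uh,uk}(x,y)e^{uh(y)}$. They are related as in (\ref{contour}), and $\dot P_1=Sp_1$. By Lemma \ref{holo} and Cauchy's formula, $\iint|D_\lambda|\le C/|\lambda|$. Write $G_x=G_\lambda(x,\cdot)$. Differentiating the equation that defines $G$ gives
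\[
D_\lambda(x,y)=G_\lambda(x,y)h(y)-\lambda\int hG_xG_y\,dm+\int kG_x'G_y'\,ds .
\]
For real $\lambda>0$, let $\bar D_\lambda$ be the sum of these three terms with every factor replaced by its absolute value.

Test the equation for $G_x$ against constants and against primitives of bounded functions with compact support. This shows that for $s$-almost all $z$,
\begin{equation}\label{flux}
G_x'(z)=\lambda\int_{y<z}G_x\,dm\quad(z<x),\qquad G_x'(z)=-\lambda\int_{y\ge z}G_x\,dm\quad(z>x).
\end{equation}
Since $|G_\lambda|\le G_{\re\lambda}$ when $\re\lambda>0$, we conclude that
\begin{equation}\label{dom}
|D_\lambda|\le(|\lambda|/\re\lambda)^2\,\bar D_{\re\lambda}.
\end{equation}

We need two bounds for real $\lambda$. First, (\ref{flux}) gives $\int|G'_x(z)|\,m(dx)=2\kappa_\lambda(z)$. With $f=1_{\{\cdot<z\}}$ we have $\kappa_\lambda(z)=\langle f,f-\lambda G_\lambda f\rangle$, which decreases in $\lambda$ by the spectral theorem. Hence
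\begin{equation}\label{mass}
\iint\bar D_\lambda\le4\nu\quad\text{for }\lambda\ge1,\qquad\text{where }\nu=\|h\|_{L^1(m)}+\|k\|_{L^1(w_1)}.
\end{equation}
Second, let $x\le y$. By (F2), $G_x'G_y'$ is non-negative outside $[x,y]$. Inside this interval it equals $-G_\lambda(x,y)\psi'|\phi'|$. By (F1),
\[
\lambda\int G_xG_y\,dm+\int|G_x'G_y'|\,ds=G_\lambda(x,y)\Big(1+2\int_x^y\psi'|\phi'|\,ds\Big).
\]
The identity $\psi'\phi+\psi|\phi'|=1$ implies that $\psi'|\phi'|\le1/(4g_\lambda)$. Thus
\begin{equation}\label{point}
\bar D_\lambda\le G_\lambda(2+R_\lambda/2).
\end{equation}

\emph{Step 2: all moments of the score.} Let $a=Q_1(A)>0$ and $|\Phi|\le1_A$. Fix $\eps\in(0,1)$, take $\eta$ from Lemma \ref{time}, and put $N=\lceil\eta^{-1}\log(e/a)\rceil$. Differentiation of the semigroup identity gives
\[
\dot P_1=\sum_{j=0}^{N-1}P_{j/N}\,\dot P_{1/N}\,P_{(N-1-j)/N}.
\]
This is an identity between operators with integrable kernels, so it holds for the kernels almost everywhere. The integral of $\Phi$ against the $j$th term is $(2\pi i)^{-1}\int_{\mathcal C}e^\lambda F(\lambda)\,d\lambda$, where
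\[
F(\lambda)=N\iint\Phi\cdot\big(P_{j/N}D_{N\lambda}P_{(N-1-j)/N}\big).
\]
Since $m$ is invariant, $|F|\le N\iint|D_{N\lambda}|\le C$ on the sector of Lemma \ref{laplace}.

Let $\re\lambda\ge1$, $\mu=N\re\lambda$ and $\tau=\tau_\mu$. By (\ref{dom}) and (\ref{point}), $(\re\lambda/|\lambda|)^2|F(\lambda)|$ is at most
\[
\E\Big[\big\{2+\tfrac12R_\mu(X_{j/N},X_{j/N+\tau})\big\}\,1_A(X_0,X_{1-1/N+\tau})\Big].
\]
By H\"older's inequality, (\ref{Rbound}) and Lemma \ref{time}, this is at most
\[
C\Big(\sup_{|t-1|\le\eta}Q_t(A)+e^{-N\eta}\Big)^{1-\eps}\le Ca^{(1-\eps)^2}.
\]
Lemma \ref{laplace} and summation over $j$ give $\int_A|S|\,dQ_1\le CNa^{(1-\eps)^3}$. Since $N$ is logarithmic in $1/a$, we have proved that for every $\eps>0$,
\begin{equation}\label{weak}
\int_A|S|\,dQ_1\le C_\eps\,Q_1(A)^{1-\eps}.
\end{equation}
With $A=\{|S|>u\}$ this reads $Q_1(|S|>u)\le(C_\eps/u)^{1/\eps}$. This proves (\ref{cramer}) for $j=1$.

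\emph{Step 3: higher derivatives.} Let $y(u)=\int_AZ_1(uh,uk)\,dQ_1$, so that $y(0)=a$. Applying (\ref{weak}) to the perturbed diffusion, we get $|y'(u)|\le Cy(u)^{1-\eps}$ for real $|u|\le1/8$. Thus $y^\eps$ is Lipschitz, and $y(u)\le Ca$ for $|u|\le\delta:=a^\eps/8$.

By Lemma \ref{holo}, $y$ is holomorphic and bounded by $C$ for complex $|u|<1/4$. Take an integer $N\ge\max(j,1/\eps)$. On $[-\delta,\delta]$, the Taylor polynomial of $y$ of degree $N$ differs from $y$ by at most $C\delta^{N+1}\le Ca$. So this polynomial is bounded by $Ca$ there. All norms on polynomials of degree $N$ are equivalent, and hence
\[
|y^{(j)}(0)|\le Ca\delta^{-j}\le Ca^{1-j\eps}.
\]
Take for $A$ the sets on which $\pm\partial_u^jZ_1(uh,uk)|_{u=0}$ exceeds a given level. Then (\ref{cramer}) follows as in Step 2. The derivatives of $\log Z$ and $\sqrt Z$ at $u=0$ are polynomials in those of $Z$, so part (1) is proved.

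\emph{Step 4: part (2).} Suppose first that $|h|,|k|\le1$, and apply Lemma \ref{laplace} to $F(\lambda)=\iint{\rm sign}(S)D_\lambda$. By (\ref{dom}) and (\ref{mass}), $\|S\|_1\le C_\eps\nu^{1-\eps}$. Interpolation with the high moments from Step 2 gives $\|S\|_r\le C\nu^\vartheta$ for every $\vartheta\in(0,1/r)$. Choose $\vartheta>1/q$.

Now let $\|h\|_{L^q(m)}+\|k\|_{L^q(w_1)}\le1$. Split $h$ and $k$ along their dyadic level sets, as $(h,k)=\sum_{i\ge0}2^i(h_i,k_i)$. Here $|h_i|,|k_i|\le1$, and for $i\ge1$ the value of $\nu$ for $(h_i,k_i)$ is at most $C2^{-iq}$. Then $\|S\|_r\le C\sum_i2^{i(1-q\vartheta)}\le C$.\qed

\pf{Proof of Corollary \ref{hell}} Suppose first that $\log\rho$ is bounded. Let $\rho_u=\{1+u(\rho^{1/q}-1)\}^q$ and $h_u=\partial_u\log\rho_u$. Then $\|h_u\|_{L^q(\rho_um)}=q\|\rho^{1/q}-1\|_{L^q(m)}$. For the diffusion with speed measure $\rho_um$, the logarithmic derivative of $dQ_t$ with respect to $u$ is $h_u(x)+S_t(h_u,0)$. Apply (\ref{LqLr}) with $r=2$ after normalizing $\rho_um$, and integrate over $u\in[0,1]$.

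In general, truncate $\rho$ to $[1/j,j]$. The clocks $\int_0^t\rho(X_u)\,du$ are continuous, strictly increasing and unbounded. The truncated clocks converge to them almost surely, and so do the inverses. Hence the measures $Q'_t$ of the truncated time changes converge weakly. The result follows because $H$ is weakly lower semicontinuous.\qed

\pf{Proof of Proposition \ref{sharp}} On $[-L,L]$ take $ds=e^{-b|x|}dx$ and $m^a=e^{b|x|}dx+a\delta_0$, with $a\in\{1,2\}$. Let $Q^a_t$ be the corresponding measures. If the inequality held, the preceding proof would give $H(Q_1^1,Q_1^2)\le C$ for all $b$ and $L$. As $L\to\infty$, these measures converge in total variation on compact sets to those of the non-explosive process on $\R$. So the bound holds for that process too.

For $x\le0\le y$, the Green function of this process is $e^{-\omega(y-x)}/(a\lambda+2\omega)$, where $\omega=b/2+(b^2/4+\lambda)^{1/2}$. For $c\in\{1,2\}$, put $\Phi_c=1_{\{x<0<y\}}e^{c(y-x-b)}$, $\lambda_c=c(b+c)$ and $\varkappa=b/2+c$. The Laplace transform of
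\[
t\mapsto e^{-\lambda_ct}\int_{x<0<y}e^{c(y-x)}\,dQ_t^a
\]
is $g_{\lambda+\lambda_c}(0)$ multiplied by
\[
\frac1{(\sqrt{\varkappa^2+\lambda}-\varkappa)^2}=\frac{4\varkappa^2}{\lambda^2}+\frac1\lambda\Big(1+\frac{2\varkappa}{\varkappa+\sqrt{\varkappa^2+\lambda}}\Big).
\]
The last fraction is completely monotone and equals one at $\lambda=0$. So the display is the Laplace transform of a function that lies between $4\varkappa^2t$ and $4\varkappa^2t+2$. The factor $g_{\lambda+\lambda_c}(0)$ is the transform of a measure with mass $\{(b+c)(ac+2)\}^{-1}$. After normalization this measure has mean $O(1/b)$. Evaluating the convolution at $t=1$ gives
\[
\int\Phi_c\,dQ_1^a\sim\frac{e^{c^2}b}{ac+2}\qquad\text{as }b\to\infty .
\]
Thus $\int\Phi_1\,d(Q_1^1-Q_1^2)\sim eb/12$. On the other hand, $\Phi_1^2=\Phi_2$, so the Cauchy--Schwarz inequality bounds this integral by $C\sqrt b\,H(Q_1^1,Q_1^2)$. This is a contradiction.\qed

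From now on, constants may depend on the model. We shall use Girsanov's theorem in the following form. Let $(s,m)$ and $(e^{-U}ds,e^Um)$ be diffusions, with $\cE(U)<\infty$, and let $P^U_t$ be the transition operator of the second. Then
\begin{equation}\label{girs}
\int H^2\{P_t(x,\cdot),P_t^U(x,\cdot)\}\,m(dx)\le\tfrac14\,t\,\cE(U).
\end{equation}
To see this, note that $U$ is bounded on compact subsets of the state space $\cX$ of the first process, reflecting endpoints included. Until the exit from such a set, the path likelihood ratio is $\exp(M-\frac12\langle M\rangle)$, where $M$ is the integral of $\frac12U'(X)$ against the martingale part of $s(X)$. Under the first law the exit times tend to infinity. Hence the Hellinger affinity is at least $\E_x\exp(\frac12M_t-\frac14\langle M\rangle_t)\ge1-\frac14\E_x\langle M\rangle_t$. The occupation formula gives $\int\E_x\langle M\rangle_t\,m(dx)=\frac12t\cE(U)$, and (\ref{girs}) follows.

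We now consider the model (\ref{sde}). By Jensen's inequality and (\ref{LqLr}), for $2\le r<q$,
\begin{equation}\label{scorebd}
\|\Sd_\Delta(\gamma)\|_2\le\sqrt\Delta\,\|\gamma\|_2,\qquad\|\Sd_\Delta(\gamma)\|_4\le C\sqrt\Delta\,\|\gamma\|_\infty,\qquad\|S_\Delta(h,0)\|_r\le C\|h\|_q .
\end{equation}
Approximating $\dot\gamma$ by bounded functions, we see that for every $\Delta_0<\infty$
\begin{equation}\label{ui}
\text{the variables }|B_\Delta^{-1}\dot\ell_\Delta|^2,\ 0<\Delta\le\Delta_0,\text{ are uniformly integrable.}
\end{equation}
The same is then true of their conditional expectations given $X_0$.

Let $\xi_\Delta(\theta)(x,z)$ be the square root of the density at $z$ of $(X_\Delta-x)/\sqrt{\Delta v_0(x)}$, under $\theta$ and given $X_0=x$. We regard it as an element of $\mathbb H=L^2(m(dx)\,dz)$. Functions of $(x,y)$ are evaluated at $y=x+\sqrt{\Delta v_0(x)}\,z$. We write $\xi_\Delta=\xi_\Delta(\theta_0)$.

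\begin{lem}\label{dqm}
Under Condition \ref{con}, as $\theta\to\theta_0$ and uniformly in $0<\Delta\le\Delta_0$,
\[
\big\|\xi_\Delta(\theta)-\xi_\Delta\{1+\tfrac12(\theta-\theta_0)^T\dot\ell_\Delta\}\big\|_{\mathbb H}=o\big(|B_\Delta(\theta-\theta_0)|\big).
\]
\end{lem}

\pf{Proof} Take a sequence of pairs $(\Delta,\theta)$ with $\theta\to\theta_0$. Put $a=|\theta-\theta_0|$, $c=|\beta-\beta_0|$ and $\rho=v_0/v(\cdot;\beta)$. Then $\epsilon:=a\sqrt\Delta+c$ is $O(|B_\Delta(\theta-\theta_0)|)$. Along a subsequence, $\Delta$ and the directions of $\theta-\theta_0$ and $\beta-\beta_0$ converge. Then, for some $\gamma$ and $h$,
\[
\gamma_\theta=a\{\gamma+o(1)\}\ \text{ in }L^2(m),\qquad\rho^{1/q}=1+c\{h/q+o(1)\}\ \text{ in }L^q(m).
\]
By (\ref{scorebd}) it suffices to show that
\begin{equation}\label{goal}
\xi_\Delta(\theta)=\xi_\Delta\{1+\tfrac12a\Sd_\Delta(\gamma)+\tfrac12cS_\Delta(h,0)\}+o(\epsilon).
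\end{equation}

Choose $\tilde h$ and $\partial_xU$ in $C_c^\infty(J)$, and put $\tilde\gamma=\frac12\sigma_0\partial_xU$ and $\tilde\rho=e^{c\tilde h}$. Such pairs $(\tilde\gamma,\tilde h)$ are dense in $L^2(m)\times L^q(m)$. Let $\xi^{a,\rho}$ correspond to the diffusion $(e^{-aU}ds,\rho e^{aU}m)$.

Apply (\ref{girs}) with this diffusion as the first process and the diffusion with parameter $\theta$ as the second. The set $\{\rho<1/2\}$ has $m$-measure $O(c^q)=o(c^2)$, so
\[
\|\xi_\Delta(\theta)-\xi^{a,\rho}\|\le Ca\sqrt\Delta\,\|\gamma-\tilde\gamma\|_2+o(\epsilon).
\]
Next, the root mean square Hellinger distance between two transition kernels is at most twice the Hellinger distance between the joint measures. So Corollary \ref{hell} gives
\[
\|\xi^{a,\rho}-\xi^{a,\tilde\rho}\|\le Cc\,\|h-\tilde h\|_q+o(\epsilon).
\]
These two constants do not depend on $U$ and $\tilde h$, because $aU$ and $c\tilde h$ tend to zero uniformly. By (\ref{scorebd}), it remains to prove (\ref{goal}) with $\xi^{a,\tilde\rho}$, $\tilde\gamma$ and $\tilde h$ in place of $\xi_\Delta(\theta)$, $\gamma$ and $h$.

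By Girsanov's theorem, $(\xi^{a,\tilde\rho}/\xi^{0,\tilde\rho})^2$ is the conditional expectation of $\exp(aM_\Delta-\frac12a^2\langle M\rangle_\Delta)$ given the endpoints, where $M$ is the martingale part of $\frac12U(X)$. In particular, $S_\Delta(U,-U)=\Sd_\Delta(\tilde\gamma)$. If $\Delta$ has a positive limit, Theorem \ref{main}\,(1) therefore gives the required expansion, with remainder $O(a^2+c^2)=o(\epsilon)$.

Suppose that $\Delta\to0$, and write $\delta U=U(y)-U(x)$. The process $U(X)$ has bounded drift and bounded volatility. Hence, with uniform error terms,
\begin{equation}\label{doob}
\xi^{a,\tilde\rho}=\xi^{0,\tilde\rho}\exp\{\tfrac14a\,\delta U+O(a\Delta)\},\qquad\Sd_\Delta(\tilde\gamma)=\tfrac12\delta U+O(\Delta),
\end{equation}
and $\|(\xi^{0,\tilde\rho}+\xi_\Delta)(\delta U)^2\|=O(\Delta)$. Thus $\xi^{a,\tilde\rho}=\xi^{0,\tilde\rho}(1+\frac14a\,\delta U)+O(a\Delta)$ in $\mathbb H$. By Theorem \ref{main}\,(1), $\xi^{0,\tilde\rho}=\xi_\Delta\{1+\frac12cS_\Delta(\tilde h,0)\}+O(c^2)$. Finally, $\|(\xi^{0,\tilde\rho}-\xi_\Delta)\delta U\|=O(\sqrt{c\Delta})$ by the Cauchy--Schwarz inequality. Together these estimates give the expansion.\qed

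\begin{lem}\label{gauss}
Let $\varphi$ be the standard normal density. Under Condition \ref{con}, as $\Delta\to0$,
\[
B_\Delta^{-1}\dot\ell_\Delta\,\xi_\Delta\to\Big(\frac{\partial_\alpha b}{\sigma}(x)\,z,\ \tfrac12\partial_\beta\log v(x)\,(z^2-1)\Big)\sqrt{\varphi(z)}\qquad\text{in }\mathbb H .
\]
\end{lem}

\pf{Proof} We first prove a local limit theorem. For any diffusion of the type (\ref{sde}) and any Lebesgue point $x$ of $v$,
\begin{equation}\label{llt}
\text{the law of }(X_\Delta-x)/\sqrt\Delta\text{ under }\Prob_x\text{ tends to }N(0,v(x))\text{ in total variation.}
\end{equation}
Let $Y_t=(X_{\Delta t}-x)/\sqrt\Delta$, stopped on leaving $[-L,L]$. Its drift is $O(\sqrt\Delta)$. By Tanaka's formula, its expected occupation density up to time 1 is bounded. So, until stopping, $\langle Y\rangle_t-v(x)t$ is bounded in mean by
\[
C\int_{-L}^L|v(x+\sqrt\Delta z)-v(x)|\,dz\to0.
\]
The martingale central limit theorem now gives weak convergence.

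For an interval $I$ of length $\sqrt\Delta$ containing $x$, every $f\in\mathcal V$ satisfies $f(x)^2\le2m(I)^{-1}\int_If^2dm+2s(I)\cE(f)$. By (F1), $g_{1/\Delta}(x)\le C\sqrt\Delta$, and so $p_\Delta(x,x)\le C\Delta^{-1/2}$. By the spectral theorem, $\cE(p_\Delta(x,\cdot))\le p_\Delta(x,x)/\Delta$. Hence the functions $z\mapsto\sqrt\Delta\,p_\Delta(x,x+\sqrt\Delta z)$ are uniformly bounded and uniformly H\"older continuous on compact sets. The speed density at $x+\sqrt\Delta z$ converges in $L^1_{\rm loc}(dz)$. So the densities of $(X_\Delta-x)/\sqrt\Delta$ are relatively compact in $L^1_{\rm loc}$, and (\ref{llt}) follows.

Now let $h$ be bounded and $c$ fixed. By (\ref{llt}), $\xi^{0,e^{ch}}$ converges in $\mathbb H$ to the square root of the $N(0,e^{-ch(x)})$ density. By Theorem \ref{main}\,(1),
\[
S_\Delta(h,0)\xi_\Delta=2(\xi^{0,e^{ch}}-\xi_\Delta)/c+O(c)
\]
uniformly in $\Delta$. Letting first $\Delta\to0$ and then $c\to0$, we get $S_\Delta(h,0)\xi_\Delta\to\frac12h(x)(1-z^2)\sqrt\varphi$.

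For $\tilde\gamma$ as in the previous proof, (\ref{doob}), (\ref{llt}) and the bound $\|\xi_\Delta(\delta U)^2\|=O(\Delta)$ give $\Delta^{-1/2}\Sd_\Delta(\tilde\gamma)\xi_\Delta\to\tilde\gamma(x)z\sqrt\varphi$. By (\ref{scorebd}), the two limits extend to $h\in L^q(m)$ and $\gamma\in L^2(m)$.\qed

The next lemma is Le Cam's expansion, combined with a law of large numbers that needs no mixing rate. By (F3) and Dini's theorem,
\begin{equation}\label{erg}
e_T(x):=\frac1T\int_0^T\{p_t(x,x)-1\}\,dt\le e\,\{T^{-1}g_{1/T}(x)-1\}\to0\qquad(T\to\infty),
\end{equation}
uniformly on compact subsets of $\cX$. Below, sums are over the $n$ observed transitions, and $\E_\bullet$ is the conditional expectation given the starting point of a transition.

\begin{lem}\label{lecam}
Consider any diffusion, and let $n\Delta_n\to\infty$. Let $Z_n>0$ be the likelihood ratio of a Markov kernel with respect to $P_{\Delta_n}$, so that $\E_\bullet Z_n=1$. Write $2(\sqrt{Z_n}-1)=S_n+r_n$. Suppose that
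\begin{itemize}
\item[(i)] $\E_\bullet S_n=0$, $n\E S_n^2\to\varsigma^2$ and $n\E r_n^2\to0$;
\item[(ii)] $n\E(S_n^2;|S_n|>\eps)\to0$ for all $\eps>0$;
\item[(iii)] the measures $n\E_x(S_n^2)\,m(dx)$ are tight on $\cX$.
\end{itemize}
Then $\sum\log Z_n=\sum S_n-\varsigma^2/2+o_P(1)$, and $\sum S_n$ converges in distribution to $N(0,\varsigma^2)$.
\end{lem}

\pf{Proof} For a compact $K\subseteq\cX$, let $f(x)=1_K(x)\E_x(S_n^2;|S_n|\le\eps)$. The covariance of $f(X_0)$ and $f(X_t)$ is non-negative and decreases in $t$. By (F3), it is at most $m(f)\int f(x)\{p_t(x,x)-1\}\,m(dx)$. Therefore
\[
\operatorname{Var}\sum f\le n\,m(f)\,\eps^2+2\{n\,m(f)\}^2\sup_Ke_{n\Delta_n}.
\]
By (\ref{erg}), (ii) and (iii), it follows that $\sum\E_\bullet S_n^2\to\varsigma^2$ in probability. Convergence in probability is preserved under an absolutely continuous change of the initial law. The martingale central limit theorem gives the normal limit. We also get $\sum S_n^2\to\varsigma^2$ and $\max|S_n|\to0$ (Hall and Heyde, 1980, Theorem 2.23 and Corollary 3.1).

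By (i), the three sums
\begin{equation}\label{three}
\sum r_n^2,\qquad\sum\E_\bullet r_n^2,\qquad\sum(r_n-\E_\bullet r_n)
\end{equation}
tend to zero in probability. For $V_n=S_n+r_n$ we have $\E_\bullet V_n=-\frac14\E_\bullet V_n^2$. Hence $\sum V_n=\sum S_n-\varsigma^2/4+o_P(1)$. Finally, $\sum\log Z_n=2\sum\log(1+V_n/2)=\sum V_n-\frac14\sum V_n^2+o_P(1)$.\qed

\pf{Proof of Theorem \ref{lan}} The matrices $\cI_{\Delta_n}$ are bounded by (\ref{scorebd}). Along subsequences, apply Lemma \ref{lecam} with $S_n=u_n^TA_n^{-1}\dot\ell_{\Delta_n}$. Lemma \ref{dqm} gives (i), and (\ref{ui}) gives (ii) and (iii). The convergence of $\cI_\Delta$ follows from Lemma \ref{gauss}.\qed

\pf{Proof of Theorem \ref{est}} Let $\eta_{n,\theta}(x)$ be the squared Hellinger distance between the transition laws from $x$ under $\theta$ and under $\theta_0$. Put $d_n(\theta)=|B_{\Delta_n}(\theta-\theta_0)|$. We claim that there is a $c>0$ such that, for all large $n$ and all $\theta\in K$,
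\begin{equation}\label{sep}
m\{\eta_{n,\theta}\ge c\,d_n(\theta)^2\}\ge c .
\end{equation}
Suppose not. Then along a subsequence there are $\theta_n\ne\theta_0$ such that $Y_n=\eta_{n,\theta_n}/d_n(\theta_n)^2\to0$ in $m$-measure. We may assume that $\theta_n\to\theta_*$ and $\Delta_n\to\Delta_*$. All the invariant laws are equivalent, so Lemmas \ref{dqm} and \ref{gauss}, applied at $\theta_*$, hold in $m$-measure with respect to $x$. There are four cases, and each gives a contradiction.

(a) $\theta_*=\theta_0$. By Lemma \ref{dqm} and (\ref{ui}), $Y_n$ is uniformly integrable. Its mean is bounded away from zero by the assumption on $\cI_{\Delta_n}$.

(b) $\theta_*\ne\theta_0$ and $\Delta_*>0$. By Lemma \ref{dqm} at $\theta_*$ and continuity in time, $\theta_*$ and $\theta_0$ have the same transition operator at time $\Delta_*$. They then have the same invariant law and, by the spectral theorem, the same generator. This contradicts identifiability.

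(c) $\Delta_*=0$ and $v(\cdot;\beta_*)\ne v_0$ on a set of positive measure. By Lemma \ref{dqm} at $\theta_*$ and (\ref{llt}), $\eta_{n,\theta_n}$ tends in measure to the squared Hellinger distance between $N(0,v(x;\beta_*))$ and $N(0,v_0(x))$. This limit is not almost everywhere zero.

(d) $\Delta_*=0$, $\theta_*\ne\theta_0$ and $v(\cdot;\beta_*)=v_0$ almost everywhere. By identifiability, $\gamma_{\theta_*}$ is not almost everywhere zero. Replace $\gamma_{\theta_*}$ by zero outside a compact subinterval of $J$. This changes the transition law from an interior point of that interval by $O(e^{-c/\Delta})$ in total variation. For a bounded $\gamma$, Girsanov's theorem gives the likelihood ratio $1+\Sd_\Delta(\gamma)+O(\Delta)$ in $L^4$. So the proof of Lemma \ref{gauss} shows that
\[
\Delta^{-1/2}\{\xi_\Delta(\theta_*)-\xi_\Delta\}\to\tfrac12\gamma_{\theta_*}(x)z\sqrt\varphi
\]
in $L^2(dz)$, in $m$-measure. Put $d_n^*=|(\sqrt{\Delta_n},\beta_n-\beta_*)|$, and let $(\sqrt{\Delta_n},\beta_n-\beta_*)/d_n^*\to(e_1,e_2)$ along a subsequence. Lemmas \ref{dqm} and \ref{gauss} at $\theta_*$ now give
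\begin{equation}\label{cased}
\eta_{n,\theta_n}/d_n^{*2}\to\tfrac14e_1^2\gamma_{\theta_*}^2+\tfrac18\{e_2^T\partial_\beta\log v(\cdot;\beta_*)\}^2
\end{equation}
in measure. Here we use the meaning of identifiability for the partition $\theta=(\alpha,\beta)$.\footnote{Throughout Theorem \ref{est}, the assumption that different parameter values give different diffusions includes the usual convention that $\beta$ parametrizes the volatility without redundancy: $v(\cdot;\beta)=v(\cdot;\beta')$ almost everywhere only if $\beta=\beta'$.} It gives $\beta_*=\beta_0$, and hence $\alpha_*\ne\alpha_0$. Thus $d_n^*$ and $d_n(\theta_n)$ are of the same order. The limit in (\ref{cased}) is not almost everywhere zero, because $\cI_0=\lim\cI_{\Delta_n}$ is invertible. This proves (\ref{sep}).

Write $X_i$ for $X_{i\Delta_n}$, and let $\hat f_n=(n-1)^{-1}\sum_{i=0}^{n-2}p_{\Delta_n}(X_i,\cdot)$. The Chapman--Kolmogorov equation and (\ref{erg}) give
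\[
\E\{\hat f_n(y)-1\}^2\le\frac2{n-1}\sum_{j=2}^n\{p_{j\Delta_n}(y,y)-1\}\le4e_{n\Delta_n}(y)\to0 .
\]
Since $\int|\hat f_n-1|\,dm=2\int(1-\hat f_n)_+\,dm$, the event $\Omega_n=\{\int|\hat f_n-1|\,dm\le c/2\}$ has probability tending to one.

Fix $\theta\in K$, and put $\Lambda=\exp\{\ell_n(\theta)-\ell_n(\theta_0)\}$. Let $f$ equal $c\,d_n(\theta)^2$ on the set in (\ref{sep}) and zero elsewhere. By decreasing $c$ we may assume that $f\le1$, so that $e^{-f/2}\le1-f/4$. Successive conditioning shows that each of the variables
\[
\Lambda^{1/2}\exp\Big\{\tfrac12\sum_{i=0}^{n-1}\eta_{n,\theta}(X_i)\Big\},\qquad\exp\sum_{i=1}^{n-1}\big\{\tfrac14P_{\Delta_n}f(X_{i-1})-\tfrac12f(X_i)\big\}
\]
has expectation at most one. As $f\le\eta_{n,\theta}$, the Cauchy--Schwarz inequality gives $\E[\Lambda^{1/4}\exp\{\frac18(n-1)\int f\hat f_n\,dm\}]\le1$. On $\Omega_n$ the integral is at least $c^2d_n(\theta)^2/2$. Hence
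\[
\E(\Lambda^{1/4};\Omega_n)\le\exp\{-c'|A_n(\theta-\theta_0)|^2\}.
\]

Sum this bound over the lattice points with $|A_n(\theta-\theta_0)|>M$. The sum tends to zero as $M\to\infty$, uniformly in $n$. At a lattice point nearest to $\theta_0$, $\log\Lambda=O_P(1)$ by Theorem \ref{lan}. It follows that $A_n(\tilde\theta_n-\theta_0)$ is tight.

A bounded set of local parameters contains a bounded number of lattice points, and these are non-random. So (\ref{lanexp}) holds simultaneously at all the interpolation points. In the local parameter $u$, the interpolating polynomial is therefore $\ell_n(\theta_0)+u^T\zeta_n-\frac12u^T\cI_{\Delta_n}u$, up to errors $o_P(1)$ in the coefficients. Its maximizer is $\cI_{\Delta_n}^{-1}\zeta_n+o_P(1)$. Regularity follows from Le Cam's third lemma.\qed

\pf{Proof of Theorem \ref{gh}} Given $X_0=x$, the function $g^*_\Delta$ is the orthogonal projection of $\dot\ell_\Delta$ on the span of $1,f_1,\dots,f_N$. Thus $\E_x|B_\Delta^{-1}(g_\Delta^*-\dot\ell_\Delta)|^2\le\E_x|B_\Delta^{-1}\dot\ell_\Delta|^2$. By (\ref{ui}), it is enough to prove that the left-hand side tends to zero in $m$-measure.

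For almost all $x$, the span contains functions $e_{j,x}(y)=(y-x)^j+o((y-x)^2)$, $j=1,2$, with coefficients that are measurable in $x$. By Lemma \ref{gauss} and (\ref{llt}), it suffices to show that
\[
\{\Delta v_0(x)\}^{-j/2}e_{j,x}\,\xi_\Delta\to z^j\sqrt\varphi\qquad\text{in }L^2(dz),\text{ in }m\text{-measure.}
\]
On bounded sets of $z$ this follows from (\ref{llt}), so only the tails remain.

Let $K_1$ and $K_2$ be compact subintervals of $J$ with $K_1\subset{\rm int}\,K_2$, and let $x\in K_1$. The coefficients are bounded on $K_2$. Hence $\Prob_x(|X_\Delta-x|\ge u)\le Ce^{-cu^2/\Delta}$ for $u$ up to the distance between $K_1$ and the complement of $K_2$. Since $|e_{j,x}(y)|\le C_x|y-x|^j$ on $K_2$, this controls the tail within $K_2$. For the rest, H\"older's inequality and stationarity give
\[
\E\{1+|f(X_\Delta)|^2;\ X_0\in K_1,\ X_\Delta\notin K_2\}\le Ce^{-c(1-2/r)/\Delta}=o(\Delta^2).
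\]
This proves the first assertion. The others follow because the Godambe information of a projection of the score equals its variance, and because the terms $g^*_\Delta-\dot\ell_\Delta$ are martingale differences.\qed

\pf{Proof of Theorem \ref{gen}} Let $\xi(\theta)=Z_{\Delta_n}(h_\theta,k_\theta)^{1/2}\in L^2(Q_{\Delta_n})$. By Theorem \ref{main}\,(1) and the chain rule, every derivative of $\xi$ is bounded in $L^2$, uniformly in $n$ and in $\theta$ in a closed ball around $\theta_0$. In particular $I_n(\theta)\le C\,{\rm Id}$. This gives the last assertion, with $\eps=1-c$ and $\eps'=1/2$.

For a unit vector $e$, let $\iota^2=e^TI_n(\theta_0)e$, so that $\iota\ge n^{-1/2}$. By (\ref{comp}), $\|\partial_e\xi(\theta)\|\le Cn^{\eps'/2}\iota$ on the ball. We use the Landau--Kolmogorov inequality for a Hilbert space valued function $F$ on a fixed interval. With $M_j=\sup\|F^{(j)}\|$, it states that $M_j\le C(M_0+M_0^{1-j/N}M_N^{j/N})$ for $j<N$. Apply it to $\partial_e\xi$ along the diameter in direction $e$, with $N$ large. For every $j\ge2$ and every $\eps''\in(\eps',\eps)$, we get
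\[
\|\partial_e^j\xi(\theta_0)\|\le Cn^{\eps''/2}\iota .
\]

Let $u$ be bounded, and write $\varphi_nu=\delta e$ with $\delta\ge0$. Then $\delta\iota=|u|/\sqrt n$ and $\delta\le|u|n^{-\eps/2}$. So every Taylor term of $\xi(\theta_0+\varphi_nu)$ of order $j\ge2$ is $o(n^{-1/2})$ in $L^2$, uniformly in $u$. By Sobolev's inequality in $\theta$, the supremum over the ball of any derivative of $\xi$ is bounded in $L^2$. Expanding to a sufficiently high order, we obtain
\[
2\{\xi(\theta_0+\varphi_nu)-1\}=u^TS_n+r_n(u),\qquad S_n=2\varphi_n\partial_\theta\xi(\theta_0).
\]
Here $r_n(u)$ is the sum of two terms. The first is a polynomial in $u$ of fixed degree, with coefficients that are $o(n^{-1/2})$ in $L^2$. The second has a supremum over $u$ that is $o(1/n)$ in $L^2$. Hence the sums (\ref{three}) tend to zero uniformly in $u$.

We check the conditions of Lemma \ref{lecam}. We have $n\E S_nS_n^T={\rm Id}$. Moreover, $n\E|S_n|^r\le C_rn^{1-r\eps/2}$, which tends to zero for large $r$. This gives (ii). Condition (iii) is trivial if $\cX$ is compact. If $\liminf\lambda_n>0$, it follows from the bounded fourth moments of $\sqrt nS_n$. The proof of Lemma \ref{lecam} now gives the expansion, uniformly on compact sets. Consequently a maximizer of $\ell_n(\theta_0+\varphi_nu)$ over $|u-\zeta_n|\le1$ equals $\zeta_n+o_P(1)$. With probability tending to one it is an interior point, and thus a local maximizer.\qed

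\pf{Proof of (\ref{Kbound})} Work under $\theta$. Put $\Delta=\Delta_n=1/\lambda$, $f=e^TU$ and $S=S_\Delta(f,-f)$, so that $e^TI_n(\theta)e=\E S^2$. Differentiate the identity which says that $e^{uf}m$ is invariant for the perturbed diffusion, tested against $f$. This gives
\[
\E[S\{f(X_\Delta)-P_\Delta f(X_0)\}]=\langle f,f-P_\Delta f\rangle .
\]
The term in braces has variance $\langle f,f-P_{2\Delta}f\rangle\le2\langle f,f-P_\Delta f\rangle$. By the Cauchy--Schwarz inequality and the spectral theorem,
\[
2\E S^2\ge\langle f,f-P_\Delta f\rangle\ge\langle f,f-\lambda G_\lambda f\rangle=\min_{f_1\in\mathcal V}\{\|f-f_1\|_2^2+\Delta\cE(f_1)\}.
\]
The minimum is comparable to $\mathcal K_\Delta(f)$, which proves the lower bound.

The same variational formula, applied to an indicator function, gives $\kappa_\lambda\le C\sqrt\Delta$. Hence $w_\Delta\le Cm$. The minimum is attained at $f_1=\lambda G_\lambda f$, and $\|f_1\|_\infty\le\|f\|_\infty$. By (\ref{girs}), $\E S_\Delta(f_1,-f_1)^2\le\Delta\cE(f_1)$. By (\ref{LqLr}),
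\[
\E S_\Delta(f-f_1,f_1-f)^2\le C\|f-f_1\|_q^2\le C\,\mathcal K_\Delta(f)^{2/q}.
\]
Taking $q=2/(1-\delta)$ gives the upper bound.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ben Alaya, M., Kebaier, A. and Tran, N.K. (2020). Local asymptotic properties for Cox--Ingersoll--Ross process with discrete observations. \emph{Scand. J. Statist.} 47. arXiv:1708.07070.

Chan, K.C., Karolyi, G.A., Longstaff, F.A. and Sanders, A.B. (1992). An empirical comparison of alternative models of the short-term interest rate. \emph{J. Finance} 47.

Chen, Z.-Q. and Fukushima, M. (2012). \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press.

Chernyavskaya, N. and Shuster, L. (2002). A criterion for correct solvability of the Sturm--Liouville equation in the space $L_p(\R)$. \emph{Proc. Amer. Math. Soc.} 130.

Dacunha-Castelle, D. and Florens-Zmirou, D. (1986). Estimation of the coefficients of a diffusion from discrete observations. \emph{Stochastics} 19.

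Davies, E.B. and Harrell, E.M. (1987). Conformally flat Riemannian metrics, Schr\"odinger operators, and semiclassical approximation. \emph{J. Differential Equations} 66.

Forman, J.L. and S\o rensen, M. (2008). The Pearson diffusions: a class of statistically tractable diffusion processes. \emph{Scand. J. Statist.} 35.

Gobet, E. (2002). LAN property for ergodic diffusions with discrete observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38.

Godambe, V.P. and Heyde, C.C. (1987). Quasi-likelihood and optimal estimation. \emph{Internat. Statist. Rev.} 55.

Hall, P. and Heyde, C.C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

It\^o, K. and McKean, H.P. (1965). \emph{Diffusion Processes and their Sample Paths}. Springer.

Jacobsen, M. (2002). Optimality and small $\Delta$-optimality of martingale estimating functions. \emph{Bernoulli} 8.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. \emph{Scand. J. Statist.} 24.

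Le Cam, L. and Yang, G.L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16.

Le Cam, L. and Yang, G.L. (2000). \emph{Asymptotics in Statistics}, 2nd ed. Springer.

Lejay, A. and Mazzonetto, S. (2024). Maximum likelihood estimator for skew Brownian motion: the convergence rate. \emph{Scand. J. Statist.} 51.

Muckenhoupt, B. (1972). Hardy's inequality with weights. \emph{Studia Math.} 44.

Nguyen, D. (2026). Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling. arXiv:2611.22675.

Ning, B. (2026). Local asymptotic normality for Cox--Ingersoll--Ross drift parameters under high-frequency sampling and the strict Feller condition. arXiv:2611.19479.

Ning, B. and Shimizu, Y. (2026). Local asymptotic normality for CKLS drift parameters under high-frequency sampling. arXiv:2612.12611.

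S\o rensen, M. (2024). Efficient estimation for ergodic diffusion processes sampled at high frequency. arXiv preprint, January 2024.

Stein, E.M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press.

Wang, S. (2019). The nonparametric LAN expansion for discretely observed diffusions. \emph{Electron. J. Stat.} 13. arXiv:1802.02009.

\endgroup
\end{document}
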